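\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\id}{id}
\newcommand{\kk}{\Bbbk}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\vtr}{\vartriangleright}
\newcommand{\To}{\longrightarrow}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Quasi-Frobenius quotient rings of Hopf algebras]{Quasi-Frobenius quotient rings of noetherian Hopf algebras}
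\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Auslander--Gorenstein noetherian Hopf algebra over a field has a quasi-Frobenius classical quotient ring, which answers a question of Brown.
More generally, let $H$ be a noetherian Hopf algebra such that $\Ext^i_H(\kk,H)\neq 0$ for some $i$.
Then $H$ has a quasi-Frobenius quotient ring if and only if it has no embedded primes, if and only if its injective hull is flat.
The proof rests on the one-sided freeness of $\Ext^i_{H^e}(H,H^e)$ and on a Hopf bimodule structure on $\Ext^i_H(K,H)$, where $K$ is a quotient Hopf algebra of $H$.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Larson and Sweedler \cite{LS1969}, every finite dimensional Hopf algebra is self-injective.
Two extensions of this fact to noetherian Hopf algebras have been sought.
The first, which goes back to Brown and Goodearl \cite{BG1997}, is that such an algebra should have finite injective dimension, and should even be Auslander--Gorenstein and Artin--Schelter (AS) Gorenstein.
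The second is that it should become artinian and self-injective, that is, quasi-Frobenius, once its regular elements are inverted.
Both are open in general; see the survey \cite{Bro2026}.

Wu and Zhang established both statements for affine noetherian PI Hopf algebras \cite{WZ2003}.
Skryabin proved that a residually finite dimensional noetherian Hopf algebra has an artinian quotient ring \cite[Theorem 4.5]{Skr2020}.
A quasi-Frobenius quotient ring is also known to exist for affine noetherian Hopf algebras that are both Auslander--Gorenstein and GK-Cohen--Macaulay \cite{Bro2026}.
The Cohen--Macaulay hypothesis is a real restriction.
It requires finite Gelfand--Kirillov (GK) dimension, and the group algebra of a polycyclic-by-finite group satisfies it only when the group is abelian-by-finite.
Brown asked whether it can be dropped.

\begin{ques}\label{Brown-question}\cite[Question 4.6]{Bro2026}
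Is an affine noetherian Auslander--Gorenstein Hopf algebra left and right GK-homogeneous, and does it have a quasi-Frobenius quotient ring?
\end{ques}

Zhao and Zhou recently answered the part concerning GK-homogeneity \cite{ZZ2026}.
We answer the part concerning the quotient ring, with no assumption of finite generation, growth or residual finiteness.

\begin{thm}\label{intro-1} (Theorem \ref{AG-thm})
Every Auslander--Gorenstein noetherian Hopf algebra has a quasi-Frobenius classical quotient ring.
\end{thm}

Very little of the Auslander--Gorenstein condition is needed.
Say that $H$ has \emph{finite depth} if $\Ext^i_H(\kk,H)\ne0$ for at least one $i$.
This holds whenever $H$ has finite injective dimension.

\begin{thm}\label{intro-2} (Theorem \ref{main-thm})
The following are equivalent for a noetherian Hopf algebra $H$ of finite depth.
\begin{enumerate}
\item $H$ has a quasi-Frobenius classical quotient ring.
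\item The injective hull of ${}_HH$ is flat.
\item $H$ has no embedded primes.
\item $H$ has an artinian classical quotient ring.
\end{enumerate}
\end{thm}

Our method comes from Zhu's work on Hopf Galois extensions $A\subseteq B$ \cite[Section 2]{Zhu2025}.
There, the bimodule $\Ext^i_{A^e}(A,B^e)$ is not computed directly.
It is equipped with a coaction, and the structure theorem for Hopf modules then describes it on each side separately.
Zhu combines this with the skew Calabi--Yau hypothesis to obtain an invertible bimodule.
In our situation $\Ext^i_H(\kk,H)$ is not known to be finite dimensional, so $\Ext^i_{H^e}(H,H^e)$ is not known to be invertible.
It is nevertheless free on each side, and this suffices for the next result, in which $j$ denotes the grade.

\begin{thm}\label{intro-3} (Theorem \ref{symmetry-thm})
Let $H$ be a noetherian Hopf algebra of finite depth.
If an $H$-bimodule $M$ is finitely generated on both sides, then $j({}_HM)=j(M_H)$.
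\end{thm}

Ajitabh, Smith and Zhang \cite{ASZ1998} showed that grade symmetry yields a quasi-Frobenius quotient ring for an Auslander--Gorenstein ring.
Theorem \ref{intro-1} can therefore also be deduced from Theorem \ref{intro-3} and their work.
Theorem \ref{intro-2} needs more, since no bound on the injective dimension is available.
We apply the Hopf bimodule method a second time, to $\Ext^i_H(K,H)$ for a suitable quotient Hopf algebra $K$, and show that the first nonzero term is free of rank one over $K$.
This is a relative version of a theorem of Farrell on the cohomology of groups \cite{Far1975}, which Kleiner extended to weaker finiteness conditions in unpublished work.
It forces the indecomposable projective modules of the quotient ring to have simple socles.

Several other ideas have antecedents.
The bimodules $\Ext^i_{H^e}(H,H^e)$ were computed for AS Gorenstein Hopf algebras by Brown and Zhang \cite{BZ2008}, and coactions on $\Ext^i_H(\kk,H)$ are studied by Wu and Zhu \cite{WZ2026}.
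Bimodule duality is applied to a left--right problem for skew Calabi--Yau division algebras in \cite{LT2026}.
Our final count of socles is modelled on Van den Bergh's rigidity condition \cite{VdB1997}; see \cite{AI2008} for related criteria for commutative algebras to be Gorenstein.

The paper is arranged as follows.
Section \ref{pre-section} fixes notation and states the results that we quote.
In Section \ref{symmetry-section} we prove Theorem \ref{intro-3}.
Section \ref{artinian-section} applies it to annihilator primes and constructs the artinian quotient ring.
The Hopf bimodules $\Ext^i_H(K,H)$ are studied in Section \ref{Hopf-section}.
Theorems \ref{intro-1} and \ref{intro-2} are proved in Section \ref{QF-section}, where we also state what remains open for arbitrary noetherian Hopf algebras.

\section{Preliminaries}\label{pre-section}

We work over an arbitrary field $\kk$, and $\otimes$ stands for $\otimes_\kk$.
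Noetherian and artinian rings are so on both sides.
For an algebra $A$, we use $\Hom_A$ for left modules and $\Hom_{A^{op}}$ for right modules.
Bimodules are identified with left modules over $A^e=A\otimes A^{op}$.
In $\Ext^i_{A^e}(M,A^e)$, homomorphisms refer to the outer bimodule structure of $A\otimes A$.
The result is a bimodule through the inner structure $a\cdot(x\otimes y)\cdot b=xb\otimes ay$.
A bimodule is called \emph{noetherian} if it is noetherian on each side.

The \emph{grade} of a left module $M$ is
\[ j(M)=\inf\{i\mid \Ext^i_A(M,A)\ne0\}\in\mathbb N\cup\{\infty\}, \]
and similarly for right modules.
The left and right annihilators of a subset $X\subseteq A$ are denoted by $l(X)$ and $r(X)$.

A module is \emph{pseudo-coherent} if it has a resolution by finitely generated projective modules.
We use two standard facts.
A module with a resolution by pseudo-coherent modules is pseudo-coherent.
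If $M$ is pseudo-coherent and $F$ is flat, then
\begin{equation}\label{flat-eq}
\Ext^i_A(M,F)\cong\Ext^i_A(M,A)\otimes_AF .
\end{equation}

\subsection{Quotient rings}

Let $A$ be a noetherian ring with prime radical $\fn$.
We refer to \cite{GW2004} for Goldie's theorems, torsion modules and reduced rank.
We say that $A$ has \emph{no embedded primes} if every ideal $I$ with $r(I)\ne0$ is contained in a minimal prime.

\begin{thm}\label{Small-thm} (Small; see \cite[Chapter 11]{GW2004})
The ring $A$ has an artinian classical quotient ring $Q$ if and only if every element that is regular modulo $\fn$ is regular in $A$.
\end{thm}

In this case $Q$ is flat over $A$ on both sides, its radical is $\fn Q=Q\fn$, and $Q/\fn Q$ is the Goldie quotient ring of $A/\fn$.
The maximal ideals of $Q$ are the ideals $PQ=QP$, where $P$ is a minimal prime of $A$.

\begin{thm}\label{Nakayama-thm} (Nakayama; see \cite[\S16]{Lam1999})
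An artinian ring is quasi-Frobenius if and only if, on each side, every indecomposable projective module has a simple socle and every simple module embeds in the ring.
\end{thm}

The ring $A$ is \emph{Auslander--Gorenstein} if it has finite injective dimension on both sides and, for every finitely generated left or right module $M$ and every $i$, all submodules of $\Ext^i(M,A)$ have grade at least $i$.

\subsection{Noetherian Hopf algebras}

From now on, $H$ is a noetherian Hopf algebra with coproduct $\Delta(h)=\sum h_1\otimes h_2$, counit $\varepsilon$ and antipode $S$.
The tensor product of two left modules, or of two right modules, carries the diagonal action unless we say otherwise.

Sciandra proved that the antipode of a noetherian Hopf algebra is bijective \cite[Theorem 6.1]{Sci2026}.
Hence $H^{op}$ and $H^{cop}$ are noetherian Hopf algebras, and $S(J)=J$ for every Hopf ideal $J$.
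Moreover, the fundamental theorem of Hopf modules \cite[Theorem 1.9.4]{Mon1993} holds over $H$ and its quotient Hopf algebras for all four choices of sides: a Hopf module is free on any basis of its coinvariants.

\begin{defn}
The \emph{depth} of $H$ is the grade of the trivial left module $\kk$.
\end{defn}

Over a noetherian ring of finite injective dimension, every nonzero finitely generated module has finite grade \cite[Remark 2.2]{Lev1992}.
So finite injective dimension implies finite depth.

The following fact is known; we include its short proof.

\begin{lem}\label{biideal-lem}
Every biideal $J$ of $H$ is a Hopf ideal.
\end{lem}
\begin{proof}
Let $\pi:H\to K=H/J$ be the projection, and let $C\subseteq H$ be a finite dimensional subcoalgebra.
The convolution algebra $\Hom_\kk(C,K)\cong C^*\otimes K$ is a noetherian right $K$-module.
The maps vanishing on $C\cap J$ form a subalgebra $\Lambda$ that contains $K$ and $x=\pi|_C$.
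The element $x$ has the inverse $\pi S|_C$ in $\Hom_\kk(C,K)$.
Since the chain $\Lambda\subseteq x^{-1}\Lambda\subseteq x^{-2}\Lambda\subseteq\cdots$ stops, we have $x^{-1}\in\Lambda$.
Thus $S(C\cap J)\subseteq J$ for every $C$.
\end{proof}

\section{Grade symmetry for noetherian bimodules}\label{symmetry-section}

\subsection{Duals of induced bimodules}

For a left $H$-module $V$ and an $H$-bimodule $M$, let $V\vtr M$ be the space $V\otimes M$ with the bimodule structure
\[ h(v\otimes m)h'=\sum h_1v\otimes h_2mh' . \]
Then $\kk\vtr M=M$.
At the other extreme, $H\vtr M$ is a Hopf module, and the fundamental theorem gives an isomorphism of bimodules
\begin{equation}\label{untwist-eq}
H\otimes M\stackrel{\cong}{\To}H\vtr M,\qquad h\otimes m\mapsto\sum h_1\otimes h_2m .
\end{equation}
On the source, $H$ acts from the left on the first factor only, and from the right on the second factor only.

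\begin{prop}\label{dual-prop}
Suppose that $V$ is finitely generated, and that $M$ is finitely generated as a right module.
Then $V\vtr M$ is a pseudo-coherent $H^e$-module, and there are isomorphisms of bimodules
\[ \Ext^i_{H^e}(V\vtr M,H^e)\cong\bigoplus_{a+b=i}\Ext^a_H(V,H)\otimes\Ext^b_{H^{op}}(M,H), \]
natural in $V$ and $M$.
The bimodule structure on the right-hand side is
\begin{equation}\label{action-eq}
h(f\otimes x)h'=\sum fh'_1\otimes hxS^2(h'_2).
\end{equation}
\end{prop}
\begin{proof}
Let $P_\bullet\to V$ be a resolution by finitely generated free left modules.
By \eqref{untwist-eq}, each $P_a\vtr M$ is pseudo-coherent over $H^e$.
Hence so is $V\vtr M$.

For a left module $P$ and a bimodule $L$, define
\begin{gather*}
\mu:\Hom_H(P,H)\otimes\Hom_{H^{op}}(L,H)\To\Hom_{H^e}(P\vtr L,H\otimes H),\\
\mu(f\otimes x)(v\otimes m)=\sum f(v)_1\otimes x\big(S(f(v)_2)m\big).
\end{gather*}
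The identity $\sum h_1\otimes S(h_2)h_3=h\otimes1$ shows that $\mu(f\otimes x)$ is left linear, and it is clearly right linear.
Recall that $(hxh')(m)=hx(h'm)$.
The identity $\sum h_1\otimes S^2(h_3)S(h_2)=h\otimes 1$ then shows that $\mu$ carries \eqref{action-eq} to the inner bimodule structure.
The map $\mu$ is natural in $P$ and $L$.

Let $L_\bullet\to M$ be a projective bimodule resolution.
It is also a projective resolution of $M_H$.
By \eqref{untwist-eq}, the total complex of $P_\bullet\vtr L_\bullet$ is a projective bimodule resolution of $V\vtr M$.
We obtain a morphism of first quadrant double complexes
\[ \mu:\Hom_H(P_\bullet,H)\otimes\Hom_{H^{op}}(L_\bullet,H)\To\Hom_{H^e}(P_\bullet\vtr L_\bullet,H\otimes H). \]
By the K\"unneth formula over $\kk$, it suffices to show that $\mu$ is a quasi-isomorphism when $P_\bullet$ is replaced by the single module $H$.
In this case, restriction to $1\otimes L_\bullet$ identifies the target with $\Hom_{H^{op}}(L_\bullet,H\otimes H)$, and $\mu$ becomes the composite
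\[ H\otimes\Hom_{H^{op}}(L_\bullet,H)\To H\otimes\Hom_{H^{op}}(L_\bullet,H)\To\Hom_{H^{op}}(L_\bullet,H\otimes H). \]
The first map is $h\otimes x\mapsto\sum h_1\otimes xS(h_2)$, which has the inverse $h\otimes x\mapsto\sum h_1\otimes xS^2(h_2)$.
The second is the canonical map, which is a quasi-isomorphism because $M_H$ is pseudo-coherent.
\end{proof}

\subsection{Left and right grades}

Write $\Omega^i=\Ext^i_{H^e}(H,H^e)$.
Taking $V=\kk$ and $M=H$ in Proposition \ref{dual-prop}, we get
\begin{equation}\label{Omega-eq}
\Omega^i\cong\Ext^i_H(\kk,H)\otimes H
\end{equation}
with the structure \eqref{action-eq}.
So $\Omega^i$ is a free left module.
The same argument for $H^{op}$ shows that it is a free right module, and that $H$ and $H^{op}$ have the same depth.
If $H$ has finite depth $g$, we put
\[ E=\Ext^g_H(\kk,H),\qquad\Omega=\Omega^g . \]

\begin{thm}\label{symmetry-thm}
Suppose that $H$ has finite depth.
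\begin{enumerate}
\item $j({}_HM)=j(M_H)$ for every noetherian $H$-bimodule $M$.
\item $l(I)\,\Omega=\Omega\,r(I)$ for every ideal $I$ of $H$.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition \ref{dual-prop} for $V=\kk$, together with \eqref{Omega-eq}, gives the first of the isomorphisms
\begin{align*}
\Ext^i_{H^e}(M,H^e)&\cong\bigoplus_{a+b=i}\Ext^b_{H^{op}}(M,H)\otimes_H\Omega^a,\\
\Ext^i_{H^e}(M,H^e)&\cong\bigoplus_{a+b=i}\Omega^a\otimes_H\Ext^b_H(M,H).
\end{align*}
The second is the same statement for $H^{op}$.
Both are natural in $M$, and for $M=H$ they are the canonical identifications.
Each $\Omega^a$ is free on both sides.
So the grade of $M$ over $H^e$ equals $g+j(M_H)$ and also $g+j({}_HM)$, which proves (1).

For (2), consider the map $\Ext^g_{H^e}(H/I,H^e)\to\Omega$ induced by $H\to H/I$.
Its image is $l(I)\Omega$ by the first isomorphism, and $\Omega r(I)$ by the second.
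\end{proof}

\section{Annihilator primes and artinian quotient rings}\label{artinian-section}

In this section $H$ has finite depth.
Since $\Omega$ is nonzero and free on each side, the maps $I\mapsto I\Omega$ and $I\mapsto\Omega I$ on ideals reflect inclusions and preserve intersections.

\subsection{Maximal annihilator primes}

Let $\PP$ be the set of ideals $P$ that are maximal subject to $r(P)\ne0$.
These are associated primes of ${}_HH$, so $\PP$ is a finite nonempty set of pairwise incomparable primes.
By Theorem \ref{symmetry-thm}(2), every ideal $I$ satisfies
\begin{equation}\label{ann-eq}
l(I)\ne0\iff r(I)\ne0\iff I\subseteq P\text{ for some }P\in\PP .
\end{equation}
In particular, $P=l(r(P))=r(l(P))$ for $P\in\PP$.
Put
\[ \fp=\bigcap_{P\in\PP}P,\qquad R=H/\fp,\qquad T=r(\fp). \]

\begin{lem}\label{permutation-lem}
\begin{enumerate}
\item There is a permutation $P\mapsto P'$ of $\PP$ such that $P'\Omega=\Omega P$ and $r(P')=l(P)$.
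\item $\fp\Omega=\Omega\fp$ and $T=l(\fp)$.
\item $T$ is a faithful torsion-free $R$-module on each side.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose first that two ideals satisfy $I'\Omega=\Omega I$.
By Theorem \ref{symmetry-thm}(2),
\[ \Omega\,r(I')I=l(I')I'\,\Omega=0,\qquad I'l(I)\,\Omega=\Omega\,Ir(I)=0 . \]
Hence $r(I')=l(I)$.

For $P\in\PP$, set $P'=l(l(P))$.
Then $P'\Omega=\Omega\,r(l(P))=\Omega P$.
As $r(P')\ne0$, there is $P_1\in\PP$ with $P'\subseteq P_1$.
Now
\[ \Omega P\subseteq P_1\Omega=l(r(P_1))\,\Omega=\Omega\,r(r(P_1)). \]
So $P\subseteq r(r(P_1))$.
The latter ideal has a nonzero left annihilator, and hence equals $P$ by \eqref{ann-eq}.
It follows that $P_1\Omega=P'\Omega$, and $P'=P_1\in\PP$.
The map $P\mapsto P'$ is injective, so (1) holds.
Taking intersections gives (2).

The left annihilator of $T$ lies in $l(r(P))=P$ for each $P\in\PP$, so ${}_RT$ is faithful.
The torsion submodule of ${}_RT$ is a subbimodule that is finitely generated on the right.
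It is therefore killed on the left by a single element that is regular modulo $\fp$.
Such an element lies in no member of $\PP$, so the torsion submodule vanishes by \eqref{ann-eq}.
The right-hand statements follow in the same way from $T=l(\fp)$.
\end{proof}

\begin{lem}\label{torsion-lem}
Let $B$ be a noetherian $H$-bimodule with $\fp B=0$.
\begin{enumerate}
\item If $B\fa=0$ for an ideal $\fa$ contained in no member of $\PP$, then ${}_RB$ is torsion.
\item If $B\fp=0$, then the left and right $R$-torsion submodules of $B$ coincide.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $l(\fa)=0$, we have $\Hom_{H^{op}}(B,H)=0$.
By Theorem \ref{symmetry-thm}(1), also $\Hom_H(B,H)=0$.
A finitely generated $R$-module that is not torsion has a nonzero map to $R$, and hence to the faithful module $T\subseteq H$.
So ${}_RB$ is torsion.

(2) The right torsion submodule is a subbimodule that is finitely generated on the left.
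Its right annihilator thus contains an element regular modulo $\fp$, and it is left torsion by (1).
The other inclusion is symmetric.
\end{proof}

\subsection{Existence of the quotient ring}

\begin{prop}\label{artinian-prop}
If $H$ has no embedded primes, then $\fp$ is the prime radical of $H$, and $H$ has an artinian classical quotient ring.
\end{prop}
\begin{proof}
By hypothesis, the members of $\PP$ are minimal primes.
For a finitely generated left module $N$ killed by a power of $\fp$, let $\rho(N)$ be the sum of the reduced ranks of the $R$-modules $\fp^iN/\fp^{i+1}N$.
This is an additive function.
Choose $m\ge1$ such that $\Gamma:=r(\fp^m)=r(\fp^{m+1})$.
Every nonzero left ideal inside $\Gamma$ meets $T$, so it has positive $\rho$ by Lemma \ref{permutation-lem}(3).

We claim that, for a minimal prime $\fa$ and an ideal $L$,
\begin{equation}\label{Gamma-eq}
\fa L\subseteq\Gamma\ \Longrightarrow\ L\subseteq\Gamma .
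\end{equation}
If $\fa\in\PP$, then $\fp^{m+1}L=0$ and the claim is clear.
Otherwise $\fa$ is contained in no member of $\PP$.
The bimodule $B=(\fp^m\cap\fa)/\fp^m\fa$ satisfies $\fp^mB=0=B\fa$.
Lemma \ref{torsion-lem}(1), applied to the layers $\fp^iB/\fp^{i+1}B$, gives $\rho(B)=0$.
For $x\in L$, right multiplication by $x$ defines a left linear map $B\to\Gamma$, which must then vanish.
Hence $\fa\fp^mL=0$.
As $r(\fa)=0$, we get $\fp^mL=0$, and \eqref{Gamma-eq} follows.

Some product of minimal primes is zero.
Removing its factors one at a time by \eqref{Gamma-eq}, we find that $\Gamma=H$.
So the semiprime ideal $\fp$ is nilpotent, and it is the prime radical.

Let $c$ be regular modulo $\fp$.
By Lemma \ref{torsion-lem}(2), the kernel of right multiplication by $c$ on $\fp^i/\fp^{i+1}$ is a torsion left $R$-module.
The factors of the filtration $l(c)\cap\fp^i$ of $l(c)$ embed in these kernels.
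Thus $\rho(l(c))=0$, and so $l(c)=0$.
Symmetrically, $r(c)=0$.
Now apply Theorem \ref{Small-thm}.
\end{proof}

The next lemma is a standard argument, valid for any noetherian ring.

\begin{lem}\label{flat-lem}
If the injective hull $W$ of ${}_HH$ is flat, then $H$ has no embedded primes.
\end{lem}
\begin{proof}
Let $L'\subseteq L$ be left ideals with $\Hom_H(L/L',H)\ne0$.
By injectivity, there is a map $H/L'\to W$ that is nonzero on $L/L'$.
Since $H/L'$ is finitely presented and $W$ is flat, this map factors through a free module.
Hence $r(L)\subsetneq r(L')$.

Suppose that $P\in\PP$ properly contains a prime $P_0$.
Choose $c\in P$ regular modulo $P_0$, and put $L_i=Hc^i+P_0$.
Then $L_i/L_{i+1}\cong H/L_1$ maps onto $H/P$, and $\Hom_H(H/P,H)\ne0$.
So $r(L_1)\subsetneq r(L_2)\subsetneq\cdots$, which is impossible in a right noetherian ring.
\end{proof}

\section{Hopf bimodules associated to a quotient Hopf algebra}\label{Hopf-section}

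In this section $K=H/J$ is a quotient Hopf algebra of $H$, and $\overline h$ is the image of $h$ in $K$.
We regard $H$ as a right $K$-comodule algebra via $h\mapsto\sum h_1\otimes\overline{h_2}$.
Categories of Hopf modules are written ${}_H\M^K$, $\M^K_H$, ${}_K\M^K_H$ and so on.
Put
\[ U^i=\Ext^i_H(K,H),\qquad Y^i=\kk\otimes_KU^i . \]
Then $U^i$ is a $K$-$H$-bimodule that is finitely generated over $H$, and $Y^i$ is a right $H$-module.

\subsection{The coaction on \texorpdfstring{$\Ext^i_H(K,H)$}{Ext(K,H)}}

For $N\in{}_H\M^K$, define
\begin{equation}\label{delta-eq}
\begin{gathered}
\delta:\Hom_H(N,H)\To\Hom_H(N,H\otimes K),\\
\delta(f)(x)=\sum f(x_0)_1\otimes S^{-1}(x_1)\overline{f(x_0)_2},
\end{gathered}
\end{equation}
where $H$ acts on the first factor of $H\otimes K$.
The map $\delta(f)$ is left linear because $\sum h_1\otimes S^{-1}(h_3)h_2=h\otimes1$.
The map $\delta$ is natural in $N$ and counital, and it satisfies $\delta(fh)=\sum\delta(f)(h_1\otimes\overline{h_2})$.
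It is also coassociative.
Indeed, both $(\id\otimes\Delta)\delta(f)$ and the result of applying \eqref{delta-eq} once more to the $H$-component of $\delta(f)$ are equal to
\[ x\mapsto\sum f(x_0)_1\otimes S^{-1}(x_2)\overline{f(x_0)_2}\otimes S^{-1}(x_1)\overline{f(x_0)_3}. \]
If $N$ is finitely generated, the target of $\delta$ is $\Hom_H(N,H)\otimes K$.
In that case $N^*:=\Hom_H(N,H)$ is an object of $\M^K_H$.

\begin{lem}\label{Hopf-bimodule-lem}
Each $U^i$ is a Hopf bimodule in ${}_K\M^K_H$.
Consequently $U^i\cong Y^i\otimes K$, where $K$ acts and coacts on the second factor and $H$ acts diagonally.
\end{lem}
\begin{proof}
Give the terms $N_a=H^{\otimes(a+1)}\otimes K$ of the bar resolution of $K$ the diagonal coaction.
Then $N_\bullet$ is a complex in ${}_H\M^K_K$ whose terms are free over $H$.
By \eqref{flat-eq}, the chain map $\delta$ induces a coaction
\[ U^i\To\Ext^i_H(K,H\otimes K)\cong U^i\otimes K, \]
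which is compatible with the right action of $H$.
The left action of $\kappa\in K$ is induced by $(\kappa f)(x)=f(x\kappa)$.
We have
\begin{align*}
\sum(1\otimes\kappa_2)\,\delta(f)(x\kappa_1)
&=\sum f(x_0\kappa_1)_1\otimes\kappa_3S^{-1}(\kappa_2)S^{-1}(x_1)\overline{f(x_0\kappa_1)_2}\\
&=\delta(\kappa f)(x),
\end{align*}
so the coaction is compatible with this action too.

The composite $U^i\to U^i\otimes K\to Y^i\otimes K$ preserves all three structures.
By the fundamental theorem, $U^i$ is a free left $K$-module on a basis of its coinvariants.
Hence the composite is bijective.
\end{proof}

\begin{lem}\label{killed-lem}
Suppose that $H$ has finite depth and that $EJ=0$.
Then $n=j({}_HK)$ is finite, and $U^nJ=0$.
\end{lem}
\begin{proof}
Consider the change of rings spectral sequence of right $H$-modules
\[ \Ext^p_K(\kk,U^i)\Longrightarrow\Ext^{p+i}_H(\kk,H). \]
By Lemma \ref{Hopf-bimodule-lem} and \eqref{flat-eq}, its terms are $Y^i\otimes\Ext^p_K(\kk,K)$ with the diagonal action.
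The abutment is nonzero, so both $n$ and the depth $s$ of $K$ are finite.
The corner of the spectral sequence gives $E\cong Y^n\otimes\Ext^s_K(\kk,K)$.

For $y\in Y^n$, $e\in\Ext^s_K(\kk,K)$ and $a\in J$, we have
\[ ya\otimes e=\sum\big(y\otimes eS^{-1}(a_2)\big)a_1 . \]
The right-hand side vanishes, because $\Delta(a)\in J\otimes H+H\otimes J$ and $J$ kills both $E$ and $e$.
So $Y^nJ=0$, and then $J$ kills $U^n\cong Y^n\otimes K$.
\end{proof}

\subsection{A relative version of Farrell's theorem}

For a right $H$-module $W$, let $W^\ell$ be the left module defined by $hw=wS^{-1}(h)$.
Let $W_0=\{w\in W\mid wJ=0\}$.

\begin{lem}\label{homotopy-lem}
Let $P_\bullet\to K$ be a resolution by finitely generated projective left $H$-modules, and put $C=P_\bullet^*$.
For any right $H$-module $W$, every $H$-linear chain map $C\to C\otimes W$ is homotopic to one with image in $C\otimes W_0$.
\end{lem}
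\begin{proof}
For finitely generated projective left modules $P$ and $P'$, there are natural isomorphisms
\begin{align*}
\Hom_{H^{op}}(P^*,P'^*\otimes W)&\cong(P'^*\otimes W)\otimes_HP\\
&\cong P'^*\otimes_H(P\otimes W^\ell)\cong\Hom_H(P',P\otimes W^\ell).
\end{align*}
The middle one is $(f\otimes w)\otimes v\mapsto f\otimes(v\otimes w)$.
They identify chain maps $C\to C\otimes W$, and their homotopies, with chain maps $P_\bullet\to P_\bullet\otimes W^\ell$ and their homotopies.
The group of homotopy classes is therefore $\Hom_H(K,K\otimes W^\ell)$, naturally in $W$.

It remains to show that an element $x=\sum_i\kappa_i\otimes w_i$ of $K\otimes W^\ell$ with $Jx=0$ lies in $K\otimes W_0^\ell$.
For $a\in J$,
\[ \sum_i\kappa_i\otimes aw_i=\sum\big(S(a_1)\otimes1\big)(a_2x)=0, \]
since $\Delta(a)\in J\otimes H+H\otimes J$.
As $S(J)=J$, this proves the assertion.
\end{proof}

\begin{thm}\label{Farrell-thm}
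Suppose that $n=j({}_HK)$ is finite and that $U^nJ=0$.
Then $\dim_\kk Y^n=1$.
\end{thm}
\begin{proof}
Write $U=U^n$.
By Lemma \ref{Hopf-bimodule-lem}, $U$ is an object of $\M^K_K$ with coinvariants $Y^n\otimes1$.
So it is a free right $K$-module of rank $t=\dim_\kk Y^n$.
It is nonzero and finitely generated, and hence $1\le t<\infty$.
We will show that every $\theta\in\End_{H^{op}}(U)$ is left multiplication by an element of $K$.

\emph{Step 1: two resolutions.}
An object of ${}_H\M^K$ that is finitely generated over $H$ is generated by a finite dimensional subcomodule $V$.
It is thus a quotient of the free module $H\otimes V$ with the diagonal coaction.
Since $H$ is noetherian, $K$ has a resolution $P_\bullet$ in ${}_H\M^K$ by finitely generated free $H$-modules.
Then $C=P_\bullet^*$ is a complex in $\M^K_H$.

The same construction for $H^{cop}$ gives a complex $C'$ of right $H$-modules with a left $K$-coaction, for which $xh\mapsto\sum x_{-1}\overline{h_1}\otimes x_0h_2$.
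Comparison of the two resolutions gives an $H$-linear homotopy equivalence $C\to C'$ that induces the identity on $\mathrm H^n=U$.

\emph{Step 2: extending $\theta$.}
Let $W$ be an injective right $H$-module containing a copy $\kk w$ of the trivial module.
The Hopf module $N=C'^n/dC'^{n-1}$ contains $U$ as a Hopf submodule.
Since $UJ=0$, the right $K$-module $U$ has a finite basis $\{y_i\}$ of left coinvariant elements.
By injectivity, there are $H$-linear maps $f_i:N\to W$ with $f_i(y_j)=\delta_{ij}w$.
Define
\[ z:N\To U\otimes W,\qquad z(x)=\sum_i\sum\theta(y_i)x_{-1}\otimes f_i(x_0). \]
This map is $H$-linear, and $z(y_j)=\theta(y_j)\otimes w$.
Hence $z(u)=\theta(u)\otimes w$ for all $u\in U$.
Composing with $C\to C'$, we regard $z$ as a chain map $C\to(U\otimes W)[-n]$.

\emph{Step 3: lifting to $C$.}
Let $F$ be a projective resolution of the right $H$-module $U$, placed in degrees at most $n$.
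Since $\mathrm H^i(C)=0$ for $i<n$, there is a chain map $\alpha:F\to C$ inducing the identity on $\mathrm H^n$.
The map $z$ factors through the quotient complex $C^0\to\cdots\to C^n$ of $C$, which is a bounded complex of projectives.
So it lifts along the surjective quasi-isomorphism $F\otimes W\to(U\otimes W)[-n]$.
Composing a lift with $\alpha\otimes\id$, we obtain a chain map $C\to C\otimes W$ that induces $u\mapsto\theta(u)\otimes w$ on $\mathrm H^n$.
By Lemma \ref{homotopy-lem}, there is a chain map $\psi:C\to C\otimes W_0$ with the same property.

\emph{Step 4: removing the coefficients.}
Since $W_0$ is a right $K$-module, the map $c\otimes v\mapsto\sum c_0\otimes vc_1$ is defined.
It is an isomorphism of complexes from $C\otimes W_0$, with $H$ acting on $C$ only, to $C\otimes W_0$ with the diagonal action.
Its inverse is $c\otimes v\mapsto\sum c_0\otimes vS^{-1}(c_1)$, and it is the identity on $C\otimes\kk w$.
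So $C=C\otimes\kk w$ is a direct summand of the diagonal complex $C\otimes W_0$.
Composing $\psi$ with a retraction gives a chain endomorphism of $C$ that induces $\theta$.
It is the dual of a chain endomorphism of $P_\bullet$, which lifts right multiplication by some $\kappa\in K$.
Thus $\theta$ is left multiplication by $\kappa$.

We have shown that the algebra map $K\to\End_{H^{op}}(U)\cong\mathrm M_t(K)$ is surjective.
It is injective because $U$ is a nonzero free left $K$-module.
The uniform dimension of $\mathrm M_t(K)$ is $t$ times that of $K$, which is finite and nonzero.
Hence $t=1$.
\end{proof}

\section{Self-injectivity of the quotient ring}\label{QF-section}

\subsection{The socle of the quotient ring}

In this subsection we assume that $H$ has finite depth $g$ and no embedded primes.
By Proposition \ref{artinian-prop}, $\fp$ is the prime radical $\fn$, the set $\PP$ consists of all minimal primes, and $H$ has an artinian classical quotient ring $Q$.
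Write $\Qb=Q/\fn Q$.

By \eqref{flat-eq} and Lemma \ref{permutation-lem}(2), the left socle of $Q$ is $\Hom_H(R,Q)=TQ$, and the right socle is $QT$.
Both are ideals of $Q$, so they coincide.
We denote this ideal by $\Sigma$.
Then $\Sigma\cong Q\otimes_HT\otimes_HQ$.
By Lemma \ref{permutation-lem}(3), $\Sigma$ is faithful over the semisimple ring $\Qb$ on each side, and is therefore a finitely generated projective generator on each side.

\begin{lem}\label{J-lem}
There is a Hopf ideal $J$ with $EJ=0$ and $\Delta(\fn)\subseteq J\otimes H+H\otimes\fn$.
\end{lem}
\begin{proof}
Let $J$ be the annihilator of the right module $V=\bigoplus_{m\ge0}E^{\otimes m}$.
Since $J$ kills $\kk$ and $V\otimes V$, it is a biideal.
By Lemma \ref{biideal-lem}, it is a Hopf ideal.

By \eqref{Omega-eq}, $\Omega/\fn\Omega\cong E\otimes R$, with right action $(f\otimes x)h=\sum fh_1\otimes xS^2(h_2)$.
This right module is killed by $\fn$, by Lemma \ref{permutation-lem}(2).
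As $S^2(\fn)=\fn$, we get
\[ \Delta(\fn)\subseteq\ann(E)\otimes H+H\otimes\fn . \]
So $E\otimes N$ is killed by $\fn$ whenever $N$ is.
By induction, $\fn$ kills $V\otimes R$.
The annihilator of $V\otimes R$ in $H\otimes H$ is $J\otimes H+H\otimes\fn$, and the lemma follows.
\end{proof}

For a bimodule $M$ and an algebra automorphism $\tau$, let $M_\tau$ denote $M$ with the right action twisted by $\tau$.

\begin{prop}\label{square-prop}
There are an automorphism $\tau$ of $\Qb$ and a $\Qb$-bimodule $\Theta$ such that
\[ \Sigma_\tau\cong\Sigma\otimes_{\Qb}\Theta\otimes_{\Qb}\Sigma \]
as $\Qb$-bimodules.
\end{prop}
\begin{proof}
Take $J$ as in Lemma \ref{J-lem}, and put $K=H/J$ and $n=j({}_HK)$.
By Lemma \ref{killed-lem} and Theorem \ref{Farrell-thm}, $n$ is finite and $Y^n$ is one-dimensional.
Let $\chi:H\to\kk$ be its character.
Then $\tau(h)=\sum\chi(h_1)S^2(h_2)$ is an automorphism of $H$.
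It induces automorphisms of $Q$ and $\Qb$, which we also call $\tau$.

Consider $M=K\vtr R$.
By Lemma \ref{J-lem}, it is an $R$-bimodule.
Right multiplication of $K$ on the first factor commutes with the bimodule structure, so $K$ acts from the left on all the groups $\Ext^i(M,-)$ below.
We compute
\[ Z=\Ext^n_{H^e}(M,Q\otimes Q) \]
in two ways.

By Proposition \ref{dual-prop}, $M$ is pseudo-coherent over $H^e$, its grade over $H^e$ is $n$, and $\Ext^n_{H^e}(M,H^e)\cong U^n\otimes T$.
By naturality, $K$ acts here through $U^n$.
Formula \eqref{action-eq} shows that $\kk\otimes_K(U^n\otimes T)\cong T_\tau$.
Since $Q\otimes Q$ is flat over $H^e$, it follows from \eqref{flat-eq} that
\begin{equation}\label{first-eq}
\kk\otimes_KZ\cong Q\otimes_HT_\tau\otimes_HQ\cong\Sigma_\tau .
\end{equation}
In particular $Z\neq0$.
Moreover, if $F=(Q\otimes Q)^{(I)}$ for a nonempty set $I$, then $n$ is the least $i$ with $\Ext^i_{H^e}(M,F)\ne0$.

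For the second computation we use the spectral sequence
\begin{equation}\label{ss-eq}
\Ext^p_{R^e}\big(M,\Ext^q_{H^e}(R^e,F)\big)\Longrightarrow\Ext^{p+q}_{H^e}(M,F).
\end{equation}
Since $R$ is pseudo-coherent over $H$ on each side,
\[ \Ext^q_{H^e}(R^e,F)\cong\bigoplus_{a+b=q}\big(\Ext^a_H(R,Q)\otimes\Ext^b_{H^{op}}(R,Q)\big)^{(I)} . \]
Now $\Ext^a_H(R,Q)\cong\Ext^a_Q(\Qb,Q)$ is a left $\Qb$-module, and likewise the second factor is a right $\Qb$-module.
As $\Qb$ is semisimple, each $\Ext^q_{H^e}(R^e,F)$ is a projective $\Qb{}^e$-module.
For $q=0$ it is $(\Sigma\otimes\Sigma)^{(I)}$.
Every projective $\Qb{}^e$-module is a direct summand of such a module for a suitable $I$.

Let $p_0$ be the least $p$ such that $\Ext^p_{R^e}(M,-)$ is nonzero on some projective $\Qb{}^e$-module.
It exists by \eqref{ss-eq}, because $Z\ne0$.
Then \eqref{ss-eq} shows that $\Ext^i_{H^e}(M,F)$ vanishes for $i<p_0$, and that
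\[ \Ext^{p_0}_{H^e}(M,F)\cong\Ext^{p_0}_{R^e}\big(M,(\Sigma\otimes\Sigma)^{(I)}\big). \]
The right-hand side is nonzero for some $I$, so $p_0=n$.
Taking $I$ to be a single point, and using that $\Sigma$ is finitely generated projective over $\Qb$ on each side, we obtain
\[ Z\cong\Ext^n_{R^e}(M,\Sigma\otimes\Sigma)\cong\Sigma\otimes_{\Qb}\Ext^n_{R^e}(M,\Qb\otimes\Qb)\otimes_{\Qb}\Sigma . \]
These isomorphisms are natural, so they respect the inner $Q$-bimodule structure and the action of $K$.
Put $\Theta=\kk\otimes_K\Ext^n_{R^e}(M,\Qb\otimes\Qb)$ and compare with \eqref{first-eq}.
\end{proof}

\begin{prop}\label{QF-prop}
The ring $Q$ is quasi-Frobenius.
\end{prop}
\begin{proof}
For $P\in\PP$, let $V_P$ be the simple left $Q$-module killed by $P$.
Write $V_P=\Qb e_P$, where $e_P$ is a primitive idempotent of $Q$.
The socle of $Qe_P$ is $\Sigma e_P\cong\Sigma\otimes_{\Qb}V_P$.

The left annihilator of $P$ in $Q$ is $Q\,l(P)$, and the right annihilator of $P'$ in $Q$ is $r(P')Q$.
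Both are ideals of $Q$, so they are equal by Lemma \ref{permutation-lem}(1).
Since $\Sigma e_PP=0$, it follows that $P'\Sigma e_P=0$.
Thus
\[ \Sigma\otimes_{\Qb}V_P\cong V_{P'}^{\oplus m_P}\qquad\text{for some }m_P\ge1 . \]

Fix $P$.
There is $P_1\in\PP$ with $\Sigma_\tau\otimes_{\Qb}V_P\cong\Sigma\otimes_{\Qb}V_{P_1}$.
Proposition \ref{square-prop} then gives
\[ V_{P_1'}^{\oplus m_{P_1}}\cong\big(\Sigma\otimes_{\Qb}\Theta\otimes_{\Qb}V_{P'}\big)^{\oplus m_P}. \]
Because $P\mapsto P'$ is a permutation, the semisimple module $\Theta\otimes_{\Qb}V_{P'}$ must be $V_{P_1}^{\oplus c}$ for some integer $c\ge1$.
Comparing lengths, we find $m_{P_1}=m_{P_1}\,c\,m_P$.
Hence $m_P=1$.

So every indecomposable projective left $Q$-module has a simple socle, and every simple left module occurs as such a socle.
The Hopf algebra $H^{op}$ has finite depth, and it has no embedded primes by \eqref{ann-eq}.
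The same conclusions therefore hold for right modules, and Theorem \ref{Nakayama-thm} applies.
\end{proof}

\subsection{Proofs of the main results}

\begin{thm}\label{main-thm}
The following are equivalent for a noetherian Hopf algebra $H$ of finite depth.
\begin{enumerate}
\item $H$ has a quasi-Frobenius classical quotient ring.
\item The injective hull of ${}_HH$ is flat.
\item $H$ has no embedded primes.
\item $H$ has an artinian classical quotient ring.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2).
The quotient ring $Q$ is a flat essential extension of ${}_HH$.
It is injective over $H$, because $\Hom_H(-,Q)\cong\Hom_Q(Q\otimes_H-,Q)$ is exact.

(2)$\Rightarrow$(3) is Lemma \ref{flat-lem}, and (3)$\Rightarrow$(1) follows from Propositions \ref{artinian-prop} and \ref{QF-prop}.
The implication (1)$\Rightarrow$(4) is trivial.

(4)$\Rightarrow$(3).
An ideal contained in no minimal prime contains an element that is regular modulo the prime radical.
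By Theorem \ref{Small-thm}, this element is regular in $H$.
\end{proof}

We can now complete the answer to Question \ref{Brown-question}.

\begin{thm}\label{AG-thm}
Every Auslander--Gorenstein noetherian Hopf algebra $H$ has a quasi-Frobenius classical quotient ring.
\end{thm}
\begin{proof}
Since $H$ has finite injective dimension, it has finite depth.
Let $W$ be the injective hull of ${}_HH$, and let $M$ be a finitely generated right module.
Then
\[ \Tor_1^H(M,W)\cong\Hom_H\big(\Ext^1_{H^{op}}(M,H),W\big). \]
A nonzero element of the right-hand side would restrict to a nonzero map from a submodule of $\Ext^1_{H^{op}}(M,H)$ to $H$.
The Auslander condition excludes this.
So $W$ is flat, and Theorem \ref{main-thm} applies.
\end{proof}

Neither theorem holds for general noetherian algebras.

\begin{ex}
\begin{enumerate}
\item The algebra of upper triangular $2\times2$ matrices over $\kk$ is Auslander--Gorenstein and is its own quotient ring, but it is not quasi-Frobenius.
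Its simple factor rings have different left and right grades.
\item The algebra $\kk[x,y]/(x,y)^2$ is artinian, and every nonzero module over it has grade zero.
It is not quasi-Frobenius.
So grade symmetry alone does not give the implication (4)$\Rightarrow$(1) in Theorem \ref{main-thm}.
\end{enumerate}
\end{ex}

We have not shown that every noetherian Hopf algebra has a quasi-Frobenius quotient ring.
By Theorem \ref{main-thm}, this would follow from a positive answer to the next question.

\begin{ques}
Does every noetherian Hopf algebra have finite depth and no embedded primes?
\end{ques}

\begin{thebibliography}{99}

\bibitem{ASZ1998}
{\sc K.~Ajitabh, S.~P. Smith, and J.~J. Zhang}, {\em Auslander--Gorenstein rings}, Comm. Algebra, 26 (1998), pp.~2159--2180.

\bibitem{AI2008}
{\sc L.~L. Avramov and S.~B. Iyengar}, {\em Gorenstein algebras and Hochschild cohomology}, Michigan Math. J., 57 (2008), pp.~17--35.

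\bibitem{Bro2026}
{\sc K.~A. Brown}, {\em Report on AS-Gorenstein Hopf algebras}, arXiv:2605.00774 (2026).

\bibitem{BG1997}
{\sc K.~A. Brown and K.~R. Goodearl}, {\em Homological aspects of Noetherian PI Hopf algebras and irreducible modules of maximal dimension}, J. Algebra, 198 (1997), pp.~240--265.

\bibitem{BZ2008}
{\sc K.~A. Brown and J.~J. Zhang}, {\em Dualising complexes and twisted Hochschild (co)homology for Noetherian Hopf algebras}, J. Algebra, 320 (2008), pp.~1814--1850.

\bibitem{Far1975}
{\sc F.~T. Farrell}, {\em Poincar\'e duality and groups of type (FP)}, Comment. Math. Helv., 50 (1975), pp.~187--195.

\bibitem{GW2004}
{\sc K.~R. Goodearl and R.~B. Warfield, Jr.}, {\em An introduction to noncommutative Noetherian rings}, second ed., Cambridge University Press, Cambridge, 2004.

\bibitem{Lam1999}
{\sc T.~Y. Lam}, {\em Lectures on modules and rings}, vol.~189 of Graduate Texts in Mathematics, Springer, New York, 1999.

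\bibitem{LS1969}
{\sc R.~G. Larson and M.~E. Sweedler}, {\em An associative orthogonal bilinear form for Hopf algebras}, Amer. J. Math., 91 (1969), pp.~75--94.

\bibitem{LT2026}
{\sc N.~Lauritzen and J.~F. Thomsen}, {\em Bimodule duality and Artin's problem for skew field extensions}, arXiv:2610.15469 (2026).

\bibitem{Lev1992}
{\sc T.~Levasseur}, {\em Some properties of non-commutative regular graded rings}, Glasgow Math. J., 34 (1992), pp.~277--300.

\bibitem{Mon1993}
{\sc S.~Montgomery}, {\em Hopf algebras and their actions on rings}, vol.~82 of CBMS Regional Conference Series in Mathematics, American Mathematical Society, Providence, RI, 1993.

\bibitem{Sci2026}
{\sc A.~Sciandra}, {\em A noetherian Hopf algebra has bijective antipode}, arXiv:2610.15473 (2026).

\bibitem{Skr2020}
{\sc S.~Skryabin}, {\em Flatness of Noetherian Hopf algebras over coideal subalgebras}, arXiv:2001.02848 (2020).

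\bibitem{VdB1997}
{\sc M.~Van den Bergh}, {\em Existence theorems for dualizing complexes over non-commutative graded and filtered rings}, J. Algebra, 195 (1997), pp.~662--679.

\bibitem{WZ2003}
{\sc Q.-S. Wu and J.~J. Zhang}, {\em Noetherian PI Hopf algebras are Gorenstein}, Trans. Amer. Math. Soc., 355 (2003), pp.~1043--1066.

\bibitem{WZ2026}
{\sc Q.-S. Wu and R.~Zhu}, {\em The fourth-power formula for the antipode in AS-Gorenstein Hopf algebras}, arXiv:2611.30340 (2026).

\bibitem{ZZ2026}
{\sc W.~Zhao and J.~Zhou}, {\em GK-homogeneity and minimal prime factors of noetherian Hopf algebras}, arXiv:2612.02956 (2026).

\bibitem{Zhu2025}
{\sc R.~Zhu}, {\em Skew Calabi--Yau property of faithfully flat Hopf Galois extensions}, arXiv preprint (January 2025).

\end{thebibliography}

\end{document}
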